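# Shockwaves in non-supersymmetric black hole microstate geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotically flat microstate geometries in which shockwaves have been backreacted are all supersymmetric. We construct exact asymptotically flat non-supersymmetric D1-D5-P solutions that contain one or two shockwaves. They deform the JMaRT solitons, and include solutions with a negative-energy shockwave inside the ergoregion. We prove that they are horizonless, stably causal, and smooth away from the shockwaves up to orbifold singularities. The proof covers the known supersymmetric three-charge solutions, whose causality had been examined numerically. We compute the conserved charges and derive an exact first law. We also propose dual states of the D1-D5 CFT, which reproduce the charges and the quantization of momentum.

## 1 Introduction

In String Theory many black hole microstates are described by horizonless supergravity solutions [1]. Most known examples are supersymmetric, and so do not radiate. Among non-supersymmetric examples, the solitons of Jejjala, Madden, Ross and Titchener (JMaRT) [2] are especially useful because their dual CFT states are known [2,3]. They have an ergoregion instability [4], which the CFT describes as an enhanced form of Hawking emission. Each emitted quantum leaves a negative-energy partner in the ergoregion [5,3]. One would like to know the backreaction of such quanta.

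High-frequency massless quanta backreact as an Aichelburg-Sexl shockwave [6]. Shockwaves were constructed in AdS$_3\times$S$^3$ and in two-charge supertubes in [7], and were later related to the non-linear instability of supersymmetric microstates [8]. Chakrabarty, Rawash and Turton [9] constructed asymptotically flat supersymmetric three-charge solutions with a shockwave, and excluded closed timelike curves numerically. These configurations have since been studied on the worldsheet [10]. Supersymmetric momentum sources at more general positions were analyzed in [11].

The corresponding problem for JMaRT, with the shockwave in the ergoregion, was posed in [9]. To our knowledge it has remained open, although smooth non-supersymmetric solitons have been generalized in several directions [12] and some have been evolved numerically [13]. In the AdS$_3$ limit the problem is solved by a coordinate transformation. The difficulty lies in attaching the flat region. In [9] this was done by adding constants to harmonic functions, which relies on the BPS equations.

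In this paper we solve the problem in closed form. Our solutions have independent left and right spectral flow parameters $s,\bar s$, an orbifold parameter $k$, and two shockwave strengths $q_\pm$. JMaRT is the case $q_\pm=0$, and the family of [9] is the case $\bar s=q_-=0$. We prove regularity and stable causality for the whole family, without assuming weak shockwaves or near-extremality.

We attach the flat region by two TsT transformations separated by an electric-magnetic duality. The use of dualities to pass between flat and AdS$_3$ asymptotics goes back to [14], and versions based on timelike Melvin twists and TsT appear in [15]. The null-gauged WZW description of JMaRT in the fivebrane decoupling limit [16] is closely related. Our contribution is to carry out these transformations in the presence of shockwaves and to establish the global properties of the result.

Section 2 introduces the AdS$_3$ seed. Section 3 presents and analyzes the new solutions, Section 4 proposes their CFT duals, and Section 5 contains a discussion. The appendices derive the solutions, their conserved charges, and the stress tensor of the shockwaves.

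## 2 Shockwaves in AdS$_3\times$S$^3$

We use the six-dimensional truncation of Type IIB supergravity on $T^4$ that describes the D1-D5-P system,
$$
I_6=\frac1{16\pi G_6}\int\!\sqrt{-g}\,\Big(R-(\partial\Phi)^2-\tfrac1{12}e^{2\Phi}(dC_2)^2\Big). \tag{2.1}
$$
All our solutions have four commuting Killing directions. We define $G=e^{-\Phi}g$, and collect the components along these directions in the matrix $E=G+C_2$. Juxtaposition denotes the symmetrized product, and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.

Take coordinates $(\tau,r,\sigma)$ on AdS$_3$ and $(\theta,\phi_0,\psi_0)$ on S$^3$, and write
$$
x=r^2,\quad z=\cos^2\theta,\quad c=\cos2\theta,\quad u=\tau-\sigma,\quad v=\tau+\sigma,\quad b=d\phi_0+d\psi_0,\quad\bar b=d\phi_0-d\psi_0 .
$$
The unit-radius vacuum has $\Phi=0$, base metric $dr^2/(1+r^2)+d\theta^2$, and
$$
E_0=-d\tau^2+d\phi_0^2-x\,dv\otimes du-z\,b\otimes\bar b . \tag{2.2}
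$$
We introduce the functions $f_+=x+z$ and $f_-=x+1-z$, and the null one-forms
$$
\begin{aligned}
L_\pm&=(1+x)d\tau+x\,d\sigma\pm\big[(1-z)d\phi_0-z\,d\psi_0\big],\\
\bar L&=(1+x)d\tau-x\,d\sigma+(1-z)d\phi_0+z\,d\psi_0 .
\end{aligned}\tag{2.3}
$$
Our seed has the dilaton and base metric of the vacuum, and
$$
E=E_0+\mathcal A\otimes\bar L,\qquad \mathcal A=\sum_\pm\frac{q_\pm}{f_\pm}L_\pm,\qquad q_\pm\ge0,\quad \xi\equiv1-q_+-q_->0 . \tag{2.4}
$$
For $q_-=0$ this is the Lunin-Mathur shockwave [7], located on the circle $r=0$, $\theta=\pi/2$. The second term adds a shockwave on the circle $r=0$, $\theta=0$. Rank-one deformations of $E$ are familiar from chiral null models and the generalized Kerr-Schild ansatz [17]. We verify the field equations in Appendix A.

The symmetric part of (2.4) is the convex combination $G=\xi G_0+q_+G_++q_-G_-$, where $G_0$ is that of the vacuum and
$$
\begin{aligned}
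f_+G_+&=(1+x)(1-z)(d\phi_0+d\tau)^2+xz\,(d\psi_0+d\sigma)^2,\\
f_-G_-&=(1+x)z\,(d\psi_0+d\tau)^2+x(1-z)(d\phi_0+d\sigma)^2 .
\end{aligned}\tag{2.5}
$$
Both $G_\pm$ are positive semi-definite, which will be important for causality.

## 3 Shockwaves in JMaRT backgrounds

### 3.1 Spectral flow of the seed

Let $s,\bar s$ be integers, and define
$$
\begin{gathered}
\mu=2s+1,\quad\bar\mu=2\bar s+1,\quad P_0=s(s+1),\quad\bar P_0=\bar s(\bar s+1),\quad P_*=\max(P_0,\bar P_0),\\
m=s+\bar s+1,\quad n=s-\bar s,\quad s_+=s,\quad s_-=s+1 .
\end{gathered}
$$
Spectral flow is the change of coordinates
$$
\phi_0=\phi-\tfrac12(\mu u+\bar\mu v),\qquad\psi_0=\psi+\tfrac12(\mu u-\bar\mu v). \tag{3.1}
$$
From now on $\partial_u,\partial_v$ are taken at fixed $\phi,\psi$, and $x^a=(u,v)$.

We shall need eight constants. Each is the weighted average, with weights $(\xi,q_+,q_-)$, of the entries in its column:

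| weight | $P$ | $\bar P$ | $j$ | $\bar j$ | $\kappa$ | $A$ | $\bar A$ | $D$ |
|---|---|---|---|---|---|---|---|---|
| $\xi$ | $P_0$ | $\bar P_0$ | $\mu$ | $\bar\mu$ | $\mu\bar\mu$ | $P_0\bar\mu$ | $\bar P_0\mu$ | $P_0\bar P_0$ |
| $q_\pm$ | $s_\pm^2$ | $\bar s^2$ | $2s_\pm$ | $2\bar s$ | $4s_\pm\bar s$ | $2s_\pm^2\bar s$ | $2s_\pm\bar s^2$ | $s_\pm^2\bar s^2$ |

For example, $P=\xi P_0+q_+s^2+q_-(s+1)^2$. Note that $P,\bar P,D\ge0$. We also define
$$
\begin{gathered}
h_l=\frac{q_+s_+^l}{f_+}-\frac{q_-s_-^l}{f_-}\quad(l=0,1,2),\qquad F=\xi\big(x+\tfrac12\big)+\tfrac12\kappa c,\\
\omega=(1-z)d\phi-z\,d\psi,\qquad\bar\omega=(1-z)d\phi+z\,d\psi .
\end{gathered}\tag{3.2}
$$
After a constant shift of $C_2$, the seed becomes
$$
E=\mathsf e_{ab}\,dx^a\otimes dx^b+X\otimes\bar\omega+\omega\otimes Y+h_0\,\omega\otimes\bar\omega+(1-z)d\phi^2+z\,d\psi^2+z\,d\phi\wedge d\psi, \tag{3.3}
$$
where
$$
\mathsf e=\begin{pmatrix}P-ch_2&\bar sh_1\\ \bar sc^2h_1-F&\bar P-\bar s^2ch_0\end{pmatrix},\qquad
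\begin{aligned}X&=-h_1\,du+(\bar sch_0-\bar j)\,dv,\\ Y&=(ch_1-j)\,du-\bar sh_0\,dv .\end{aligned} \tag{3.4}
$$

Regard $X,Y$ as column vectors and set
$$
\Theta=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}-\mathsf e_{vu}&\mathsf e_{uu}\\-\mathsf e_{vv}&\mathsf e_{uv}\end{pmatrix},\qquad W=\operatorname{tr}T=F+\bar s(1-c^2)h_1 . \tag{3.5}
$$
The construction can be completed in closed form because of the identities
$$
\begin{aligned}
\det\mathsf e&=D,\\
X'\equiv TX&=(\bar sch_2-A)\,du-\bar s^2h_1\,dv,\\
Y'\equiv(W-T)Y&=-\bar sh_2\,du+(\bar s^2ch_1-\bar A)\,dv,\\
U\equiv h_0W-Y^{\mathsf T}\Theta X&=\kappa-2\bar sch_1,\\
h_0D-Y^{\mathsf T}\Theta X'&=\bar s^2h_2 .
\end{aligned}\tag{3.6}
$$
To prove them, consider the $3\times3$ matrix with blocks $\mathsf e,X,Y^{\mathsf T},h_0$. Each left-hand side is a minor of this matrix, or a difference of two minors. The shockwave term in (2.4) has rank one, so every minor is affine in $(q_+,q_-)$. It therefore suffices to check (3.6) at the three points $\xi=1$, $q_+=1$ and $q_-=1$, where it follows by direct multiplication. The last two cases are related by $s\to s+1$ and $1/f_+\to-1/f_-$.

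### 3.2 The asymptotically flat solutions

Choose a positive integer $k$, a length $a$, and positive numbers $\lambda_1,\lambda_5$. Define
$$
\begin{gathered}
\Delta(\nu)=1+\nu W+\nu^2D,\qquad\Delta_i=\Delta(\lambda_i),\qquad\ell^2=a^2/\sqrt{\lambda_1\lambda_5},\\
\Sigma=\lambda_1+\lambda_5,\quad\Lambda=1+\lambda_1\lambda_5D,\quad\lambda=\Sigma/\Lambda,\quad\gamma=1-\lambda P_0,\quad\bar\gamma=1-\lambda\bar P_0 .
\end{gathered}\tag{3.7}
$$
We assume throughout that
$$
\lambda_1^2D<1,\qquad\lambda_5^2D<1,\qquad\gamma>0,\qquad\bar\gamma>0 . \tag{3.8}
$$

We apply to (3.3) a TsT transformation along $(u,v)$ with parameter $\lambda_5$, dualize the three-form, and apply a second TsT transformation with parameter $\lambda_1$. The computation is given in Appendix A. After constant rescalings, the result is the following exact solution of (2.1):
$$
\begin{aligned}
ds^2=\frac{\ell^2}{\sqrt{\Delta_1\Delta_5}}\Big\{&\Delta_1\Delta_5\Big(\frac{dr^2}{1+r^2}+d\Omega_3^2\Big)+\mathsf e_{ab}\,dx^adx^b\\
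&+(\Lambda X+\Sigma X')\,\bar\omega+(\Lambda Y+\Sigma Y')\,\omega+\mathcal C_g\,\omega\bar\omega\\
&+\lambda_1\lambda_5\big[(Y_uY'_v-Y_vY'_u)\,\omega^2-(X_uX'_v-X_vX'_u)\,\bar\omega^2\big]\Big\},
\end{aligned}\tag{3.9}
$$
$$
\begin{aligned}
\frac{\lambda_5}{a^2}C_2={}&(1-\lambda_5^2D)\,z\,d\phi\wedge d\psi+\tfrac12(h_0-\lambda_5^2\bar s^2h_2)\,\omega\wedge\bar\omega\\
&+\frac1{2\Delta_1}\Big\{(W+2\lambda_1D)\,du\wedge dv+(1-\lambda_1\lambda_5D)(X\wedge\bar\omega-Y\wedge\omega)\\
&\qquad\qquad+(\lambda_1-\lambda_5)(X'\wedge\bar\omega-Y'\wedge\omega)-\lambda_1\mathcal C_B\,\omega\wedge\bar\omega\Big\},\\
e^{2\Phi}={}&\frac{\lambda_5\Delta_1}{\lambda_1\Delta_5}.
\end{aligned}\tag{3.10}
$$
Here $d\Omega_3^2=d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,d\psi^2$, and
$$
\begin{aligned}
\mathcal C_g&=(1+\lambda_1^2\lambda_5^2D^2)h_0+(\lambda_1^2+\lambda_5^2)\bar s^2h_2+(\Lambda\Sigma+\lambda_1\lambda_5W)U,\\
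\mathcal C_B&=(1-\lambda_5^2D)(h_0W-U)+(\lambda_1+\lambda_5^2W+\lambda_1\lambda_5^2D)(h_0D-\bar s^2h_2).
\end{aligned}
$$

The asymptotic coordinates $t,y$ are defined by
$$
\hat u\equiv\frac u\Lambda=\frac{\bar\gamma\,(t-y)}{kR_y},\qquad\hat v\equiv\frac v\Lambda=\frac{\gamma\,(t+y)}{kR_y},\qquad k^2R_y^2=\frac{a^2\Lambda^2\gamma\bar\gamma}{\lambda_1\lambda_5}. \tag{3.11}
$$
We identify $y\sim y+2\pi R_y$ at fixed $t,\phi,\psi$. With $\varrho=\sqrt\xi\,ar$, the metric tends at large $r$ to $-dt^2+dy^2+d\varrho^2+\varrho^2d\Omega_3^2$. The $dt\wedge dy$ and $d\phi\wedge d\psi$ terms of $C_2$ give the D1 and D5 charges,
$$
Q_i=\frac{a^2}{\lambda_i}(1-\lambda_i^2D),\qquad i=1,5 . \tag{3.12}
$$

To see which radii occur, fix $Q_1,Q_5$ and increase $a$ from zero. Then $\lambda$ increases from $0$ towards $D^{-1/2}$, and
$$
k^2R_y^2=\frac{\mathcal E\gamma\bar\gamma}{\lambda},\qquad\mathcal E\equiv\sum_{i=1,5}\sqrt{Q_i^2+4a^4D}=\frac{a^2\Lambda\Sigma}{\lambda_1\lambda_5}. \tag{3.13}
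$$
Thus all sufficiently large radii occur. If $D\le P_*^2$, then $R_y\to0$ as $\lambda\to1/P_*$. (When $D=P_*^2>0$, this happens as $a\to\infty$, with $\mathcal E=O(a^2)$ and $1-\lambda P_*=O(a^{-4})$.) The inequality $D\le P_*^2$ holds whenever $s,\bar s\ge0$, and whenever $\bar s=0$. In these cases there is a solution for every positive $Q_1,Q_5,R_y$ and every allowed $q_\pm$.

There are two known limits. For $q_\pm=0$ and $D>0$, Eq. (3.9) is the JMaRT metric. In the notation of [2], its parameters are
$$
\begin{gathered}
M=4a^2\sqrt D,\quad f=a^2(W+2\sqrt D),\quad e^{-2\delta_i}=\lambda_i\sqrt D,\quad e^{2\delta_p}=(\bar\gamma/\gamma)\sqrt{P_0/\bar P_0},\\
a_1-a_2=a\mu(\bar P_0/P_0)^{1/4},\qquad a_1+a_2=-a\bar\mu(P_0/\bar P_0)^{1/4}.
\end{gathered}
$$
For $\bar s=0$ we have $D=0$ and $a^2\Delta_i/\lambda_i=a^2F+Q_i$. The transformations then reduce to adding constants to the D1 and D5 harmonic functions on a fixed base. Setting also $q_-=0$ gives the solutions of [9]. Their function $\bar f$ is $a^2F$, and their parameter $b^2$ is $a^2=Q_1Q_5/[k^2R_y^2+P_0(Q_1+Q_5)]$.

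### 3.3 Regularity

We first show that the warp factors never vanish. Define
$$
\zeta_+=\frac{z(1+x)}{f_+},\qquad\zeta_-=\frac{zx}{f_-},\qquad\text{so that}\quad\zeta_\pm=z\pm\frac{z(1-z)}{f_\pm}\in[0,1].
$$
Expanding $W$ and $D$ in the three weights gives
$$
\begin{aligned}
\Delta(\nu)={}&\xi\Big[\nu x+z(1+\nu s\bar s)\big(1+\nu(s+1)(\bar s+1)\big)+(1-z)\big(1-\nu s(\bar s+1)\big)\big(1-\nu(s+1)\bar s\big)\Big]\\
&+\sum_\pm q_\pm\Big[\zeta_\pm(1+\nu s_\pm\bar s)^2+(1-\zeta_\pm)(1-\nu s_\pm\bar s)^2\Big].
\end{aligned}\tag{3.14}
$$
The four numbers $-s\bar s$, $-(s+1)(\bar s+1)$, $s(\bar s+1)$ and $(s+1)\bar s$ are at most $P_*$. This is clear for $s,\bar s\ge0$, and the reflections $s\to-1-s$ and $\bar s\to-1-\bar s$ permute these numbers while fixing $P_*$.

Now $\lambda-\lambda_1=\lambda_5(1-\lambda_1^2D)/\Lambda>0$, and likewise for $\lambda_5$. Hence (3.8) gives $\lambda_iP_*\le\lambda P_*<1$, and every factor in the first line of (3.14) is positive. So $\Delta_1$ and $\Delta_5$ are bounded below by a positive constant. They also remain finite near the shockwaves. The same inequalities give
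$$
\Xi_\pm\equiv1\pm\lambda s_\pm\bar s>0 .
$$

The remaining properties are easiest to see in the inverse metric. Let $I=\partial_\phi-\partial_\psi$ and $\bar I=\partial_\phi+\partial_\psi$, and define the Killing vectors
$$
\begin{aligned}
S&=\partial_{\hat u}+\lambda P_0\partial_{\hat v}+\tfrac12\mu I,&\qquad K_\pm&=\partial_{\hat u}+\lambda s_\pm^2\partial_{\hat v}+s_\pm I,\\
\bar S&=\partial_{\hat v}+\lambda\bar P_0\partial_{\hat u}+\tfrac12\bar\mu\bar I,&\qquad\bar K&=\partial_{\hat v}+\lambda\bar s^2\partial_{\hat u}+\bar s\bar I .
\end{aligned}\tag{3.15}
$$
We show in Appendix A that
$$
\begin{aligned}
\ell^2\sqrt{\Delta_1\Delta_5}\;g^{-1}={}&(1+r^2)\partial_r^2+\frac{(\bar S-S)^2}{r^2}-\frac{(\bar S+S)^2}{1+r^2}+g_{S^3}^{-1}-4\lambda\,\partial_{\hat u}\partial_{\hat v}\\
&-\frac4\xi\sum_\pm\frac{q_\pm}{f_\pm}K_\pm\bar K-\frac{4q_+q_-}{\xi^2f_+f_-}\bar K^2\\
&-4\lambda_1\lambda_5\big(G_{vv}\partial_u^2-2G_{uv}\partial_u\partial_v+G_{uu}\partial_v^2\big).
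\end{aligned}\tag{3.16}
$$
Here $G_{ab}=\mathsf e_{(ab)}$ belongs to the seed, and $g_{S^3}^{-1}$ is the inverse of $d\Omega_3^2$. In the coordinates $(u,v,r,\theta,\phi,\psi)$ the volume element is $\sqrt{-g}=\frac12\xi\ell^6\sqrt{\Delta_1\Delta_5}\,r\sin\theta\cos\theta$.

The vector that degenerates at $r=0$ is $\bar S-S=kR_y\partial_y-n\partial_\phi+m\partial_\psi$. It equals $\partial_\chi$ in the coordinates
$$
\chi=\frac y{kR_y},\qquad\tilde\phi=\phi+n\chi,\qquad\tilde\psi=\psi-m\chi . \tag{3.17}
$$
Give these angles period $2\pi$, and treat $(r,\chi)$ as polar coordinates on $\mathbb R^2$. The first two terms of (3.16) then form a smooth inverse metric on $\mathbb R^2$. All other terms are smooth on $\mathbb R_t\times\mathbb R^2\times S^3$ away from $f_\pm=0$, and the volume element shows that the metric is non-degenerate there. The dilaton is smooth by (3.14), and the three-form is treated in Appendix A.3.

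The identification of $y$ is the quotient by
$$
(\chi,\tilde\phi,\tilde\psi)\to(\chi,\tilde\phi,\tilde\psi)+\frac{2\pi}k(1,n,-m).
$$
This is the $\mathbb Z_k$ action of the undeformed solutions [2,3]. Apart from the shockwaves, the only singularities are therefore the usual orbifold points at $r=0$, which are absent for $k=1$.

### 3.4 Absence of closed timelike curves

We now prove that $t$ is a global time function. It is a positive multiple of $\mathsf t=\gamma\hat u+\bar\gamma\hat v$, which obeys $S\mathsf t=\bar S\mathsf t=1-\lambda^2P_0\bar P_0$. With $\eta=\gamma\partial_v-\bar\gamma\partial_u$, Eq. (3.16) gives
$$
\begin{aligned}
-\frac{\ell^2}4\sqrt{\Delta_1\Delta_5}\;g^{-1}(d\mathsf t,d\mathsf t)={}&\frac{(1-\lambda^2P_0\bar P_0)^2}{1+r^2}+\lambda\gamma\bar\gamma+\sum_\pm\frac{q_\pm}{\xi f_\pm}(\gamma+\lambda s_\pm^2\bar\gamma)(\bar\gamma+\lambda\bar s^2\gamma)\\
&+\frac{q_+q_-}{\xi^2f_+f_-}(\bar\gamma+\lambda\bar s^2\gamma)^2+\frac{\lambda_1\lambda_5}{\Lambda^2}\,G(\eta,\eta).
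\end{aligned}\tag{3.18}
$$
Only the last term is not manifestly non-negative. By (2.5) we have $G(\eta,\eta)\ge\xi G_0(\eta,\eta)$, and
$$
\begin{aligned}
4G_0(\eta,\eta)&=4x\gamma\bar\gamma+\mu^2\bar\gamma^2+\bar\mu^2\gamma^2+2c\,\mu\bar\mu\gamma\bar\gamma-(\bar\gamma-\gamma)^2\\
&\ge\big(|\mu|\bar\gamma-|\bar\mu|\gamma\big)^2-(\bar\gamma-\gamma)^2 .
\end{aligned}\tag{3.19}
$$
Suppose $|\mu|\ge|\bar\mu|$. Then $P_0\ge\bar P_0$, so $\bar\gamma\ge\gamma$. Since $\bar\mu$ is an odd integer,
$$
|\mu|\bar\gamma-|\bar\mu|\gamma\ \ge\ |\bar\mu|(\bar\gamma-\gamma)\ \ge\ \bar\gamma-\gamma\ \ge\ 0 .
$$
The other case is symmetric. Hence (3.19) is non-negative, and (3.18) is at least $\lambda\gamma\bar\gamma>0$.

It follows that every solution obeying (3.8) is stably causal, and so has no closed causal curves. Taking $\bar s=q_-=0$ proves this for the asymptotically flat solutions of [9].

There are also no horizons. The vector $-\nabla t$ is timelike and tangent to the Killing orbits. Adding a sufficiently small radial component produces a timelike curve from any point to infinity.

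### 3.5 The shockwave singularities

Let $\mathcal W_\pm$ denote the worldsheet $f_\pm=0$, and define
$$
p_+=-d\phi+\frac{s\,d\hat u+\bar s\,d\hat v}{\Xi_+},\qquad p_-=-d\psi+\frac{-(s+1)\,d\hat u+\bar s\,d\hat v}{\Xi_-}. \tag{3.20}
$$
The form $p_\pm$ annihilates $K_\pm$, $\bar K$, and the two Killing vectors that vanish on $\mathcal W_\pm$.

In the JMaRT background, $p_\pm$ is the future-directed momentum of a null geodesic on $\mathcal W_\pm$. We show in Appendix C that, at first order in $q_\pm$, the only source is a stress tensor proportional to $p_\pm p_\pm$ with positive coefficient, supported on $\mathcal W_\pm$. The singularities are thus produced by uniform rings of massless particles. At finite $q_\pm$ the dilaton stays bounded, and $dC_2$ has no flux through a small three-sphere linking either ring (Appendix A.3).

Per unit of $-J^\phi$ or $-J^\psi$ respectively, the particles have energy
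$$
-p_\pm(\partial_t)=\frac{w_\pm}{kR_y},\qquad w_\pm=\frac{\mp s_\pm\bar\gamma-\bar s\gamma}{\Xi_\pm}. \tag{3.21}
$$
Their $y$-momenta are $-n/(kR_y)$ and $m/(kR_y)$.

For $s,\bar s\ge1$ we have $w_+<0$. This shockwave also lies inside the ergoregion of the fully backreacted solution. Indeed, any asymptotically future-causal translation $V=\partial_t+\beta\partial_y$, with $|\beta|\le1$, has $V^u,V^v\ge0$. By (2.5), near $\mathcal W_+$ its norm is a positive factor, bounded away from zero, times
$$
G(V,V)=\frac{q_+(sV^u+\bar sV^v)^2}{f_+}+O(1).
$$
So for $q_+>0$ all these translations are spacelike in a punctured neighbourhood of the shockwave.

### 3.6 Conserved charges and the first law

Let $N=n_1n_5=\pi Q_1Q_5/(4G_5R_y)$, and define
$$
\hat q_\pm=\frac{q_\pm\,\Xi_\pm^2}{1-\lambda^2D}.
$$
The five-dimensional conserved charges, computed in Appendix B, are
$$
\begin{gathered}
M_{ADM}=\frac\pi{4G_5}\Big(\sqrt{Q_1^2+4a^4D}+\sqrt{Q_5^2+4a^4D}+\sqrt{Q_p^2+4a^4P\bar P}\Big),\\
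J^\phi=\frac Nk(m-\hat q_+),\qquad J^\psi=-\frac Nk(n+\hat q_-),\\
n_p=\frac{NR_y^2}{Q_1Q_5}Q_p=\frac N{k^2}\big(mn-n\hat q_++m\hat q_-\big).
\end{gathered}\tag{3.22}
$$
The mass strictly exceeds the BPS bound whenever $D>0$, and in particular for all $s,\bar s\ge1$.

At fixed $Q_1,Q_5,R_y$ and fixed integers $s,\bar s,k$, the solutions obey the first law
$$
dM_{ADM}=\frac N{k^2R_y}\big(w_+d\hat q_++w_-d\hat q_-\big)=-\frac{w_+\,dJ^\phi+w_-\,dJ^\psi}{kR_y}. \tag{3.23}
$$
This holds exactly at finite $q_\pm$, and is also proved in Appendix B. The changes in mass, momentum and angular momenta are those of added particles with momenta (3.20). For $s,\bar s\ge1$, increasing $\hat q_+$ lowers both the mass and $J^\phi$.

## 4 Holographic description of shockwave solutions

The AdS$_3$ decoupling limit is $\lambda_1,\lambda_5\to0$ at fixed $Q_1,Q_5$. In this limit $\hat q_\pm\to q_\pm$, and the solutions reduce to (3.3).

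In the D1-D5 orbifold CFT, let $|\varepsilon\bar\varepsilon\rangle_{kl}$ be a Ramond ground state strand of length $kl$, with R-charges $(\varepsilon/2,\bar\varepsilon/2)$. We write $|\varepsilon\bar\varepsilon\rangle_{kl;s,\bar s}$ for its image under left and right spectral flow by $s/k$ and $\bar s/k$. This strand has
$$
h-\frac{kl}4=\frac{ls^2+\varepsilon s}k,\qquad J^3=ls+\frac\varepsilon2, \tag{4.1}
$$
and similarly on the right. JMaRT is dual to $N/k$ strands $|{+}{+}\rangle_{k;s,\bar s}$ [2,3].

Following [7,9], we describe a shockwave by a collection of long strands. We propose that our solutions give a coarse-grained description of the states
$$
\big(|{+}{+}\rangle_{k;s,\bar s}\big)^{\xi N/k}\ \prod_i|\varepsilon_i,\varepsilon_i\rangle_{kl_i;\,s,\bar s}\ \prod_j|{-\varepsilon_j},\varepsilon_j\rangle_{kl_j;\,s+1,\bar s}. \tag{4.2}
$$
Here $\varepsilon\in\{0,\pm1\}$, $\sum_ikl_i=q_+N$ and $\sum_jkl_j=q_-N$. As in [9], the number of long strands is $O(N^{1-\alpha})$ for some $\alpha>0$. For $q_-=0$, these states are spectral flows of the two-charge states tested by precision holography in [9]. For the general case we make two checks.

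First, summing (4.1) over strands gives, at leading order in $N$,
$$
h-\frac N4=\frac{NP}{k^2},\qquad\bar h-\frac N4=\frac{N\bar P}{k^2},\qquad J^3=\frac{Nj}{2k},\qquad\bar J^3=\frac{N\bar j}{2k}. \tag{4.3}
$$
The weighted averages of Section 3.1 are thus averages over strands. With $J^\phi=J^3+\bar J^3$, $J^\psi=\bar J^3-J^3$ and $n_p=h-\bar h$, these values agree with (3.22). The energy above the D1-D5 mass also agrees, since in the decoupling limit (3.22) gives $N(P+\bar P)/(k^2R_y)$.

Second, each strand must carry integer momentum. For the short strands this requires $mn/k\in\mathbb Z$. By (4.1), the two kinds of long strand then require
$$
\frac{n\,(l_i-\varepsilon_i)}k\in\mathbb Z,\qquad\frac{m\,(l_j-\varepsilon_j)}k\in\mathbb Z. \tag{4.4}
$$
These conditions allow arbitrarily long strands, for instance those with $l\equiv\varepsilon$ mod $k$.

Replacing $l$ short strands by one long strand lowers $J^\phi$, or $J^\psi$, by $l-\varepsilon$. In the bulk this adds a quantum of momentum $(l-\varepsilon)p_\pm$. Requiring its $y$-momentum to lie in $\mathbb Z/R_y$ gives exactly (4.4).

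## 5 Discussion

We have constructed asymptotically flat non-supersymmetric three-charge microstate solutions containing shockwaves, Eqs. (3.9) and (3.10). They include the configuration asked for in [9], a JMaRT soliton with a backreacted shockwave in its ergoregion. Their regularity, stable causality and first law have been established analytically throughout the range (3.8).

For $s,\bar s\ge1$, the shockwave of strength $q_+$ has negative energy and counter-rotates, as do the partners of ergoregion emission [5]. Our solutions are therefore natural candidates for the geometry left behind by emission at high angular momentum. We have not solved the time-dependent emission problem. The solutions retain an ergoregion, and we expect them to remain unstable. The identification (4.2) is a proposal, and it would be useful to test the two-shockwave states with precision holography.

A natural generalization is to place shockwaves on other circular null geodesics, as is possible with supersymmetry [11]. A TsT transformation generally turns a particle on such an orbit into a winding string, so we expect the seed to need compensating string charges.

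## A Derivation of the solutions

### A.1 Reduced equations and dualities

In terms of $G$, Eq. (2.1) is the string-frame NS-NS action with dilaton $-\Phi$. We use its standard reduction on four Killing directions, for fields with no mixed components between these directions and the two-dimensional base [18]. With $\rho=e^{2\Phi}\sqrt{-\det G_{ij}}$, the reduced Lagrangian is
$$
\rho\,\Big[R_2+(\partial\ln\rho)^2-\tfrac14G^{ik}G^{jl}\,\partial E_{ij}\cdot\partial E_{kl}\Big]. \tag{A.1}
$$
For a vector $V$ along the Killing directions, define the doubled vectors $V^+=(V,E(V,\cdot))$ and $V^-=(V,-E(\cdot,V))$. Write $G^{-1}dE\,G^{-1}=\sum\alpha_A\,V_A\otimes V'_A$, with $\alpha_A$ one-forms on the base. The $O(4,4)$ Noether current is
$$
\mathbb J=\tfrac12\sum\alpha_A\,V_A^+\wedge V_A'^-.
$$
The equation for $E$ is $d{\star}\mathbb J=0$, where $\star=\rho\,*_2$. The vector-vector block of $\mathbb J$ is $G^{-1}dC_2\,G^{-1}$.

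We use two symmetries of the field equations. The first is the TsT transformation [18,19],
$$
E\to E(1+\nu\Theta E)^{-1},\qquad e^{2\Phi}\to e^{2\Phi}\det(1+\nu\Theta E),
$$
with $\Theta$ supported in the $(u,v)$ block. It fixes $\rho$ and the base part of $G$, and maps doubled vectors by $(V,w)\to(V-\nu\Theta w,w)$. When the $(u,v)$ block of $E$ is $\mathsf e$, the determinant is $\Delta(\nu)$ and
$$
E_{ij}\to E_{ij}-\frac\nu{\Delta(\nu)}\,E_{ia}\big[\Theta(1+\nu T)\big]^{ab}E_{bj}. \tag{A.2}
$$

The second is electric-magnetic duality. It fixes $g$, reverses $\Phi$, and replaces $dC_2$ by $d\tilde C=e^{2\Phi}{*dC_2}$. With $\mathrm{vol}=du\wedge dv\wedge d\phi\wedge d\psi$, this reads
$$
d\tilde C_{ij}=\tfrac12\,\mathrm{vol}_{ijkl}\,{\star\mathbb J}^{kl}. \tag{A.3}
$$
We use these symmetries only to generate local solutions. The global identifications are imposed afterwards, in Section 3.

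### A.2 The seed and its current

Let $\sharp$ raise indices with $G_0$. The vectors
$$
K^0_\pm=-\tfrac12L_\pm^\sharp=\partial_u+s_\pm I,\qquad\bar K^0=-\tfrac12\bar L^\sharp=\partial_v+\bar s\bar I
$$
are $G_0$-null, and satisfy $L_\pm(\bar K^0)=\bar L(K^0_\pm)=f_\pm$. The form $\mathcal A$ annihilates $dv^\sharp$ and $b^\sharp$. The form $\bar L$ annihilates $du^\sharp$, $\bar b^\sharp$ and $\bar K^0$.

By (2.2), the doubled vectors $\mathbf K_\pm=(K_\pm^0)^+$ and $\bar{\mathbf K}=(\bar K^0)^-$, computed with $E_0$, are constant. Define $\check V=V+\xi^{-1}\mathcal A(V)\bar K^0$. Since $\mathcal A(\bar K^0)=1-\xi$, one finds
$$
G\check V=G_0V+\tfrac12\bar L(V)\mathcal A,\qquad G(\check V,\check V')=G_0(V,V'),\qquad\check V^+=V^+\big|_{E_0}+\xi^{-1}\mathcal A(V)\bar{\mathbf K}. \tag{A.4}
$$
The map $V\to\check V$ has determinant $1/\xi$, so $\rho=\frac12\xi\sqrt{x(1+x)z(1-z)}$.

Differentiating (2.4), with $dL_\pm=dx\,dv\mp dz\,b$ and $d\bar L=dx\,du-dz\,\bar b$ understood componentwise, gives
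$$
\begin{aligned}
dE={}&-dx\,(dv-\mathcal A)\otimes\Big[du-\Big(\frac{q_+}{f_+}+\frac{q_-}{f_-}\Big)\bar L\Big]-dz\,(b+\mathcal A)\otimes(\bar b+h_0\bar L)\\
&+\sum_\pm d\Big(\frac{q_\pm}{f_\pm}\Big)(L_\pm-f_\pm\mathcal A)\otimes\bar L .
\end{aligned}
$$
Raising both indices with $G$, we obtain
$$
G^{-1}dE\,G^{-1}=-dx\;dv^\sharp\otimes du^\sharp-dz\;b^\sharp\otimes\bar b^\sharp+\frac4\xi\sum_\pm d\Big(\frac{q_\pm}{f_\pm}\Big)\check K^0_\pm\otimes\bar K^0 . \tag{A.5}
$$

Let $\mathbf e_\sigma,\mathbf e_\tau,\mathbf e_\psi,\mathbf e_\phi$ be the values of $\partial_\sigma^+,\partial_\tau^+,\partial_{\psi_0}^+,\partial_{\phi_0}^+$, computed with $E_0$, at $x=0$, $x=-1$, $z=0$ and $z=1$ respectively. They are constant, and
$$
\begin{aligned}
(dv^\sharp)^+&=\frac{\mathbf e_\sigma}x-\frac{\mathbf e_\tau}{1+x},&\qquad(b^\sharp)^+&=\frac{\mathbf e_\phi}{1-z}+\frac{\mathbf e_\psi}z,\\
(du^\sharp)^-&=-\frac{\mathbf e_\sigma}x-\frac{\mathbf e_\tau}{1+x},&\qquad(\bar b^\sharp)^-&=\frac{\mathbf e_\phi}{1-z}-\frac{\mathbf e_\psi}z .
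\end{aligned}
$$
The current is therefore
$$
\mathbb J=\frac{dx}{x(1+x)}\,\mathbf e_\sigma\wedge\mathbf e_\tau+\frac{dz}{z(1-z)}\,\mathbf e_\phi\wedge\mathbf e_\psi+\frac2\xi\sum_\pm d\Big(\frac{q_\pm}{f_\pm}\Big)\mathbf K_\pm\wedge\bar{\mathbf K}.
$$
We choose the orientation so that $\star dx=-\frac\xi2x(1+x)\,dz$ and $\star dz=\frac\xi2z(1-z)\,dx$. Then $\star d(1/f_\pm)=\frac\xi2\,d\zeta_\pm$, and
$$
\star\mathbb J=d\Big[-\frac\xi2z\,\mathbf e_\sigma\wedge\mathbf e_\tau+\frac\xi2x\,\mathbf e_\phi\wedge\mathbf e_\psi+\sum_\pm q_\pm\zeta_\pm\,\mathbf K_\pm\wedge\bar{\mathbf K}\Big]. \tag{A.6}
$$
This proves the equation for $E$.

The other equations of (A.1) involve $E$ only through $G^{ik}G^{jl}\partial_\alpha E_{ij}\partial_\beta E_{kl}$. The last term of (A.5) drops out of this tensor, because $\bar K^0$ is null and orthogonal to $du^\sharp$ and $\bar b^\sharp$. In the remaining terms $G$ may be replaced by $G_0$. The tensor therefore has its vacuum value. Since $\rho$ is a constant multiple of its vacuum value, these equations hold as well.

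### A.3 The duality sequence

In the gauge (3.3), the components $(w_u,w_v)$ of the constant doubled vectors are
$$
\mathbf e_\sigma:(P_0,\bar P_0),\quad\mathbf e_\tau:(-P_0,\bar P_0),\quad\mathbf e_\phi,\mathbf e_\psi:(0,0),\quad\mathbf K_\pm:(-s_\pm^2,0),\quad\bar{\mathbf K}:(0,\bar s^2).
$$
After one TsT transformation with parameter $\nu$, their vector parts are $\bar S-S$, $\bar S+S$, $\partial_\phi$, $\partial_\psi$, $K_\pm$ and $\bar K$. Here (3.15) is evaluated with $\lambda=\nu$ and $\Lambda=1$.

Take $\nu=\lambda_5$ and dualize. By (A.2) and (3.6), the new string-frame metric is
$$
\begin{aligned}
\tilde G={}&\Delta_5\Big(\frac{dr^2}{1+r^2}+d\Omega_3^2\Big)+\mathsf e_{ab}dx^adx^b+(X+\lambda_5X')\bar\omega+(Y+\lambda_5Y')\omega\\
&+(h_0+\lambda_5U+\lambda_5^2\bar s^2h_2)\,\omega\bar\omega ,
\end{aligned}\tag{A.7}
$$
and $e^{2\Phi}=1/\Delta_5$. Equations (A.3) and (A.6) give the dual potential,
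$$
\tilde C=\xi z\,\mathrm{vol}(S,\bar S,\cdot,\cdot)+\sum_\pm q_\pm\zeta_\pm\,\mathrm{vol}(K_\pm,\bar K,\cdot,\cdot)+\tfrac12\xi x\,du\wedge dv+\text{const}. \tag{A.8}
$$
Insert $\zeta_\pm=z\pm z(1-z)/f_\pm$ and $\omega\wedge\bar\omega=2z(1-z)\,d\phi\wedge d\psi$. With a suitable choice of the constant, this becomes
$$
\begin{aligned}
\tilde C={}&\tfrac12\big[W\,du\wedge dv+(X-\lambda_5X')\wedge\bar\omega-(Y-\lambda_5Y')\wedge\omega+(h_0-\lambda_5^2\bar s^2h_2)\,\omega\wedge\bar\omega\big]\\
&+(1-\lambda_5^2D)\,z\,d\phi\wedge d\psi .
\end{aligned}\tag{A.9}
$$
Thus $\tilde E=\tilde G+\tilde C$ again has $(u,v)$ block $\mathsf e$. Its mixed components are
$$
\tilde E_{a\,\cdot}=X_a\bar\omega+\lambda_5Y'_a\omega,\qquad\tilde E_{\cdot\,a}=Y_a\omega+\lambda_5X'_a\bar\omega .
$$

We now apply (A.2) with $\nu=\lambda_1$. All products reduce to (3.6) by means of $T^2=WT-D$ and $(W-T)^{\mathsf T}\Theta=\Theta T$. Finally we multiply $g$ by $\ell^2$, $C_2$ by $a^2/\lambda_5$, and $e^{2\Phi}$ by $\lambda_5/\lambda_1$, which preserves the field equations. The result is (3.9) and (3.10). The invariance of $\rho$ gives the volume element quoted in Section 3.3.

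It remains to check the regularity of the three-form. The components of $C_2$ are smooth functions of $x,z$ away from the shockwaves. On an axis where a Killing vector $V$ vanishes, $dC_2$ is then smooth provided $w=C_2(V,\cdot)$ is constant along the axis, since a constant shift of $C_2$ removes $w$.

The potential (A.8) has this property, because $(\zeta_+,\zeta_-)$ equals $(1,0)$ on $x=0$, $(0,0)$ on $z=0$, and $(1,1)$ on $z=1$. On such an axis $V^+=V^-=(V,w)$ is a constant doubled vector, so the second TsT transformation preserves the property.

Where two axes meet, the flux through a linking three-sphere is proportional to the $O(4,4)$ product $w(V')+w'(V)$ of their doubled vectors. For (A.8), the products at $\mathcal W_+$ and $\mathcal W_-$ are proportional to
$$
\mathrm{vol}(K_+,\bar K,\bar S-S,\partial_\psi)\qquad\text{and}\qquad\mathrm{vol}(K_-,\bar K,\bar S-S,\partial_\phi).
$$
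Each vanishes, since the corresponding $p_\pm$ annihilates all four arguments. The second TsT transformation preserves these products.

### A.4 The inverse metric

Consider first a single TsT transformation with parameter $\nu$. By (A.4), the new inverse metric is obtained from $G_0^{-1}$ by replacing each leg $V$ with the vector part of the transformed $\check V^+$. At $q_\pm=0$, the vectors $\partial_\sigma,\partial_\tau,\partial_{\phi_0},\partial_{\psi_0}$ are replaced by
$$
\bar S-S+\nu x\,\partial_v,\qquad\bar S+S+\nu(1+x)\partial_v,\qquad\partial_\phi+\nu\mu(1-z)\partial_v,\qquad\partial_\psi-\nu\mu z\,\partial_v .
$$
This yields the first line of (3.16), with $\lambda=\nu$ and $\Lambda=1$. The term $\xi^{-1}\mathcal A(V)\bar K$ yields the second line, because
$$
\mathcal A^\sharp=-2\sum_\pm\frac{q_\pm}{f_\pm}K^0_\pm,\qquad G_0^{-1}(\mathcal A,\mathcal A)=-\frac{4q_+q_-}{f_+f_-}.
$$

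A TsT transformation changes each vector only along $\partial_u,\partial_v$. It therefore preserves the string-frame metric on the space of $(u,v)$ orbits. Writing $ds_4^2$ for this metric in the seed, the full solution is
$$
\frac{ds^2}{\ell^2}=\frac{G_{ab}(dx^a+\mathsf A^a)(dx^b+\mathsf A^b)}{\sqrt{\Delta_1\Delta_5}}+\sqrt{\Delta_1\Delta_5}\;ds_4^2 .
$$
The mixed terms of (3.9) show that $\mathsf A^a$ is $\Lambda$ times the connection produced by a single transformation with $\nu=\Sigma/\Lambda$. Moreover $4\det G_{ab}=4D-W^2$, so
$$
\Delta_1\Delta_5=\Lambda^2\Delta(\lambda)-4\lambda_1\lambda_5\det G_{ab}.
$$
On inverting the metric, the first term combines with the four-dimensional part to give the first two lines of (3.16). The second term gives the last line. This proves (3.16) where $\det G_{ab}\ne0$, and hence everywhere by continuity.

## B Conserved charges and the first law

Let $Z=\ell^4\Lambda^2$. Equations (3.7) and (3.11)–(3.13) give
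$$
Q_1Q_5=Z(1-\lambda^2D),\qquad4Z=\mathcal E^2-(Q_1-Q_5)^2,\qquad a^2=\frac{Z\gamma\bar\gamma}{k^2R_y^2}. \tag{B.1}
$$
At large $\varrho$, the terms of (3.9) that determine the charges are
$$
\begin{aligned}
ds^2\supset{}&-\Big(1-\frac{\mathcal E}{2\varrho^2}\Big)(dt^2-dy^2)+\frac{Q_L(dt-dy)^2+Q_R(dt+dy)^2}{\varrho^2}\\
&-\frac Z{kR_y\varrho^2}\,dt\,\big[(j\bar\gamma+\lambda\bar A\gamma)\,\omega+(\bar j\gamma+\lambda A\bar\gamma)\,\bar\omega\big],
\end{aligned}\tag{B.2}
$$
where $Q_L=a^2P\bar\gamma/\gamma$ and $Q_R=a^2\bar P\gamma/\bar\gamma$. The momentum charge is $Q_p=Q_L-Q_R$.

If $g_{tt}\simeq-1+c_t/\varrho^2$ and $g_{yy}\simeq1+c_y/\varrho^2$, the mass is $\pi(3c_t-c_y)/(8G_5)$ [20]. Hence
$$
M_{ADM}=\frac\pi{4G_5}(\mathcal E+Q_L+Q_R).
$$
The angular momenta follow from equating the second line of (B.2) with $-\frac{8G_5}{\pi\varrho^2}\,dt\,(J^3\omega+\bar J^3\bar\omega)$.

To simplify the charges we use
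$$
\begin{aligned}
j\bar\gamma+\lambda\bar A\gamma&=\mu(1-\lambda^2D)-q_+\Xi_+^2+q_-\Xi_-^2,\\
\bar j\gamma+\lambda A\bar\gamma&=\bar\mu(1-\lambda^2D)-q_+\Xi_+^2-q_-\Xi_-^2,\\
P\bar\gamma^2-\bar P\gamma^2&=mn(1-\lambda^2D)-nq_+\Xi_+^2+mq_-\Xi_-^2,\\
P\bar\gamma^2+\bar P\gamma^2&=\frac{(\gamma+\bar\gamma)(1-\lambda^2D)-2\gamma\bar\gamma}\lambda+\sum_\pm q_\pm\Xi_\pm^2w_\pm .
\end{aligned}\tag{B.3}
$$
At fixed $\lambda$ these identities are affine in the weights, so they can be checked on each row of the table in Section 3.1. The first three give (3.22). The last gives
$$
\frac{4G_5}\pi M_{ADM}=\frac{\mathcal E}2+\frac{(Q_1-Q_5)^2}{2\mathcal E}+\frac{Q_1Q_5}{k^2R_y^2}\Big[\frac2\lambda-P_0-\bar P_0+\sum_\pm\hat q_\pm w_\pm\Big]. \tag{B.4}
$$

Fix $Q_1,Q_5,R_y$, and regard the right-hand side as a function of $\lambda$ and $\hat q_\pm$, with $\mathcal E=k^2R_y^2\lambda/(\gamma\bar\gamma)$. One has
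$$
\frac1{\mathcal E^2}\frac{d\mathcal E}{d\lambda}=\frac{1-\lambda^2P_0\bar P_0}{k^2R_y^2\lambda^2},\qquad\frac{dw_\pm}{d\lambda}=\frac{2(P_0\bar P_0-s_\pm^2\bar s^2)}{\Xi_\pm^2}.
$$
The partial derivative of (B.4) with respect to $\lambda$, evaluated on a solution, is therefore
$$
\frac2{k^2R_y^2\lambda^2}\big[Z(1-\lambda^2D)-Q_1Q_5\big],
$$
which vanishes by (B.1). Only the explicit dependence on $\hat q_\pm$ contributes to $dM_{ADM}$, and this proves (3.23).

## C The stress tensor of the shockwaves

We work on the covering space (3.17), and first set $q_\pm=0$. Let $V_\pm=\bar s\,\partial_u\mp s_\pm\partial_v$ and $\nu_\pm=\Xi_\pm-1$. Then $p_\pm(V_\pm)=0$ and $p_\pm(\bar S+S)=-(1-\nu_\pm)/\Xi_\pm$. On $\mathcal W_\pm$, Eq. (3.16) gives
$$
g^{-1}(p_\pm,p_\pm)\ \propto\ 1-\frac{(1-\nu_\pm)^2+4\nu_\pm}{\Xi_\pm^2}-\frac{4\lambda_1\lambda_5}{\Lambda^2\Xi_\pm^2}\,G_0(V_\pm,V_\pm).
$$
The first two terms cancel. The last vanishes because $V_+$ is annihilated by $d\tau+d\phi_0$, and $V_-$ by $d\tau+d\psi_0$. So $p_\pm$ is null.

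As $\lambda_1,\lambda_5\to0$, the forms $p_\pm$ tend to $-(d\tau+d\phi_0)$ and $-(d\tau+d\psi_0)$. By continuity they are future-directed. Each $\mathcal W_\pm$ is a two-dimensional fixed set of isometries, so it is totally geodesic and its null curves are geodesics.

Now linearize in $q_\pm$. The distance $d$ from $\mathcal W_\pm$ obeys $d^2\simeq\ell^2\sqrt{\Delta_1\Delta_5}\,f_\pm$. In Cartesian coordinates normal to $\mathcal W_\pm$, Eqs. (3.14) and (3.16) give
$$
\delta g^{\mu\nu}=-\frac{4q_\pm}{d^2}\,\Pi_\pm^{\mu\nu}+O(d^{-1}),\qquad\Pi_\pm=K_\pm\bar K+\lambda_1\lambda_5V_\pm^2,\qquad\delta\Phi=O(1). \tag{C.1}
$$
On $\mathcal W_\pm$, the vectors $K_\pm$, $\bar K$ and $V_\pm$ are tangent to the worldsheet and annihilated by $p_\pm$. They are therefore parallel to the null geodesic. Since $\Pi_\pm(dt,dt)>0$, the tensor $\Pi_\pm^{\mu\nu}$ is a positive multiple of $p_\pm^\mu p_\pm^\nu$.

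Next consider the two-form. By (3.10) and the equality of (A.8) and (A.9), its components along the Killing directions are smooth functions of $x$, $z$ and $q_\pm\zeta_\pm$. Near $\mathcal W_\pm$, these components of $\delta C_2$ are thus bounded, and those of $f_\pm\delta C_2$ are smooth in $x,z$.

The linking flux vanishes, so one gauge is regular on both axes that meet at $\mathcal W_\pm$. In that gauge $f_\pm\delta C_2$ is a smooth two-form. Only its tangential component could survive on $\mathcal W_\pm$, and that component vanishes by boundedness. Hence $\delta C_2=O(d^{-1})$. Each derivative lowers the power of $d$ in these estimates by at most one.

To find the sources, pair the linearized equations with a test field and integrate by parts outside a tube $d=\epsilon$. The area of the tube is $O(\epsilon^3)$, so only the derivative of the $d^{-2}$ term in (C.1) contributes as $\epsilon\to0$. In particular, there is no source for $\Phi$ or $C_2$.

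The leading metric perturbation is tangential and traceless, so its contribution to the Einstein tensor is $-\frac12\nabla_\perp^2\delta g_{\mu\nu}$. Using $\nabla_\perp^2d^{-2}=-4\pi^2\delta^4$, we obtain
$$
T^{\mu\nu}=\frac\pi{G_6}\sum_\pm q_\pm\,\Pi_\pm^{\mu\nu}\,\delta^4_{\mathcal W_\pm}. \tag{C.2}
$$
This is null dust of positive density, moving along the geodesics (3.20).
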